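\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[The arithmetic nature of essential minima]
{The arithmetic nature of essential minima of the Weil height}
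\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For coprime integers $a,b\ge4$ and every large integer $N$ prime to
$ab$, we construct a conic over $\Q$ on which the Weil height has
essential minimum
\[
 \log N+\frac{\log a\,\log b}{\log ab}.
\]
It follows that the essential minimum of a projective curve need not be
the logarithm of an algebraic number, or even a linear form in such
logarithms. We also determine, modulo logarithms of algebraic numbers,
the essential minima of curves that Smyth's method can reach with
finitely many auxiliary functions: they are exactly the quotients
$\lambda_1\lambda_2/\lambda_3$, where the $\lambda_i$ are real
logarithms of algebraic numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Weil height of a point $P=(x_0:\cdots:x_n)$ with coordinates in a
number field $K$ is
\[
 h(P)=\sum_v n_v\log\max_i|x_i|_v,\qquad
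 n_v=\frac{[K_v:\Q_v]}{[K:\Q]},
\]
where $v$ runs over the places of $K$ and $|\cdot|_v$ extends a
standard absolute value of $\Q$. The essential minimum of an
irreducible closed subvariety $X\subset\PP^n$ over $\Qb$ is
\[
 \mu(X)=\inf\bigl\{c\in\R:\ \{P\in X(\Qb):h(P)\le c\}
 \text{ is Zariski dense in }X\bigr\}.
\]
Zhang \cite{Zhang92,Zhang95} used this invariant to prove the
Bogomolov conjecture for tori. The best known example is the conic
$(1:x:1-x:x(1-x))$, on which the height is $h(x)+h(1-x)$. In 1993,
Zagier \cite{Zagier} showed that its essential minimum is at least
$\frac12\log\frac{1+\sqrt5}2$. Doche \cite{Doche1,Doche2} placed it
between $0.2482$ and $0.2545$, and its exact value is unknown.

Let $\cL$ be the $\Q$-vector space of real logarithms of positive
algebraic numbers. Let $\tL\supset\cL$ be the $\Qb$-vector space
spanned by $1$ and all logarithms of nonzero algebraic numbers. The
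height of every point lies in $\cL$, and one may ask whether this
property passes to the limit.

\begin{question}\label{q:main}
Let $X\subset\PP^n$ be an irreducible closed subvariety over $\Qb$.
\begin{itemize}
\item[(1)] Is $\mu(X)\in\cL$, that is, is $e^{\mu(X)}$ algebraic?
\item[(2)] Is it at least true that $\mu(X)\in\tL$?
\end{itemize}
\end{question}

The choice of the Weil height matters here, since rescaling a metric
adds an arbitrary real constant to the essential minimum.

Burgos Gil, Philippon, and Sombra \cite{BPS} expressed the essential
minimum of a toric height as the maximum of a concave function on a
polytope. For the Weil height on the closure of a translate of a
subtorus, this function is piecewise affine on a rational subdivision,
and its maximum lies in $\cL$. Outside the toric case one usually has
only estimates. Lower bounds come from Smyth's method of auxiliary
functions \cite{Smyth}, and upper bounds from explicit sequences or
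from the Fekete--Szeg\H{o} theorem. Burgos Gil, Menares, and
Rivera-Letelier \cite{BMR} combined the two methods for the Faltings
height, and Morales \cite{Morales} gave bounds for a family of heights
containing $h(x)+h(1-x)$.

On the theoretical side, Balla\"y \cite{Ballay} identified the
essential minimum with an asymptotic maximal slope. Burgos Gil,
Menares, Qu, and Sombra \cite{BMQS} proved, for a large class of
heights on the line, that the two methods agree in the limit. They
deduced that the essential minimum is computable whenever the Green
function is.

These results do not decide Question~\ref{q:main}. As far as we know,
every essential minimum of the Weil height evaluated until now lies in
$\cL$; see \cite[Section 1.1]{BMQS} for the difficulty of such
evaluations. We answer both parts of the question in the negative,
already for conics over $\Q$. Given $a$ and $b$, put
\begin{equation}\label{eq:sections}
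 s_0=x+a,\qquad s_1=ax+1,\qquad
 s_2=\frac{x(x+a)}{b},\qquad s_3=\frac{x(x+ab^2)}{b^2}.
\end{equation}

\begin{theorem}\label{thm:conic}
Let $a,b\ge4$ be coprime integers, and let $N$ be a positive integer
prime to $ab$ with $\log N\ge3(\log ab)^2$. The conic
$C_{a,b,N}\subset\PP^5$ parametrized by
$(s_0:s_1:s_2:s_3:s_0/N:s_2/N)$ satisfies
\begin{equation}\label{eq:main}
 \mu(C_{a,b,N})=\log N+\frac{\log a\,\log b}{\log ab}.
\end{equation}
Moreover, for fixed $a$ and $b$, there is at most one integer $m\ge1$
for which a conic $C_{a^m,b,N}$ of this kind has its essential minimum
in $\tL$.
\end{theorem}

The strong four exponentials conjecture would exclude the possible
exceptional value of $m$, but we cannot do so unconditionally.

Our second result accounts for the shape of \eqref{eq:main}. Let
$C\subset\PP^n$ be a geometrically irreducible curve over $K$, with
homogeneous coordinates $g_0,\ldots,g_n\in K(C)$. An \emph{auxiliary
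function} is a finite formal product $F=\prod_j f_j^{c_j}$ with
$f_j\in K(C)^\times$ and $c_j\in\R$. Let $\C_v$ be the completion of
an algebraic closure of $K_v$. Outside a finite subset of $C(\C_v)$,
set
\begin{equation}\label{eq:Phi}
 \Phi_v=\log\max_i|g_i|_v-\log|F|_v,\qquad
 \log|F|_v=\sum_jc_j\log|f_j|_v.
\end{equation}
If $\Phi_v\ge m_v$ for real constants $m_v$, almost all zero, then the
product formula gives $\mu(C)\ge\sum_vn_vm_v$. This is Smyth's method
in adelic form. We call $F$ \emph{sharp} if the $m_v$ can be chosen so
that equality holds. The existence of a sharp $F$ is a form of the
Dirichlet property studied by Moriwaki \cite{Moriwaki}.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[\textup{(1)}] If a curve $C\subset\PP^n$ has a sharp auxiliary
function over some number field, then
\begin{equation}\label{eq:shape}
 \mu(C)=\lambda_0+\frac{\lambda_1\lambda_2}{\lambda_3},
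 \qquad \lambda_0,\ldots,\lambda_3\in\cL,\quad\lambda_3\ne0.
\end{equation}
If in addition $C$ is a line or $n\le2$, then $\mu(C)\in\cL$.
\item[\textup{(2)}] Conversely, for all
$\lambda_1,\lambda_2,\lambda_3\in\cL$ with $\lambda_3\ne0$, there is a
conic over $\Q(e^{\lambda_1},e^{\lambda_2},e^{\lambda_3})$, in some
projective space, that has a sharp auxiliary function and satisfies
\eqref{eq:shape} for some $\lambda_0\in\cL$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:sharp} makes no assertion about curves without a
sharp auxiliary function. In particular, Question~\ref{q:main} remains
open for the height $h(x)+h(1-x)$.

To prove Theorem~\ref{thm:conic}, we use the auxiliary function
\[
 F=x^\tau(x+a),\qquad \tau=\frac{\log a}{\log ab}.
\]
The polynomials \eqref{eq:sections} are chosen so that
$\max_i|s_i|\ge|F|$ on $\C$, with equality on two half circles of
radii $1$ and $ab$. It is this double contact that forces an
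irrational exponent. At a prime $p$, equality in the corresponding
bound requires $|x|_p=|b|_p$. By the product formula, an algebraic
number that nearly gives equality everywhere has a proportion of about
$\log b/\log ab$ of its conjugates near the outer circle. There
$\log\max_i|s_i/s_0|$ equals $\log a$, while it vanishes on the inner
half circle. This produces the second term of \eqref{eq:main}. The two
coordinates involving $N$ allow $x$ to approach $-a$ at the primes
dividing $N$. This leaves enough room for the adelic
Fekete--Szeg\H{o} theorem of Cantor and Rumely \cite{Cantor,Rumely} to
supply such numbers. The last assertion then follows from Roy's strong
six exponentials theorem \cite{Roy}.

For Theorem~\ref{thm:sharp}(2), we must prescribe the local heights
independently at several places of a number field. We multiply each
block of coordinates by an algebraic number that is large at one place
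and small at the others. Guo and Tao \cite[Section 2]{GT} use this
device to isolate one embedding in a Mahler measure, and
Lemma~\ref{lem:isolation} is a version of it for heights. For part
(1), we show that a value outside $\cL$ requires two arcs of contact at
the same archimedean place. The reflections in these arcs compose to a
translation of infinite order, and on a curve this leaves room for only
one irrational exponent.

Sections~\ref{sec:conics} and~\ref{sec:sharp} contain the proofs of
Theorems~\ref{thm:conic} and~\ref{thm:sharp}, respectively.
Section~\ref{sec:examples} lists some conics over $\Q$, and then gives
conics in $\PP^3$ which show that the restrictions at the end of
Theorem~\ref{thm:sharp}(1) cannot be relaxed.

\section{Conics over the rational numbers}\label{sec:conics}

The proof of Theorem~\ref{thm:conic} matches a lower bound from the
product formula with an upper bound from capacity theory. We set up
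both over an arbitrary number field $K$, as this will be needed in
Section~\ref{sec:sharp}.

For $P\in C(\overline K)$ and a function $\varphi$ on $C(\C_v)$, let
$\av{\varphi}_P$ be the mean of $\varphi$ over the conjugates of $P$
over $K$. With $\Phi_v$ as in \eqref{eq:Phi}, the product formula gives
\begin{equation}\label{eq:height}
 h(P)=\sum_vn_v\av{\Phi_v}_P
\end{equation}
for all but finitely many $P$.

Fix $a\in K^\times$, and consider the points $z_1=0$, $z_2=\infty$,
$z_3=-a$ of $\PP^1$, with local parameters $t_1=x$, $t_2=1/x$,
$t_3=x+a$. We call a family of sets $E_v\subset\C_v$
\emph{admissible} if it has the following form. For archimedean $v$,
the set $E_v$ is a nonempty finite union of closed half circles
centered at $0$; it avoids $-a$, and it is stable under complex
conjugation if $v$ is real. For finite $v$,
\begin{equation}\label{eq:Ev}
 E_v=E(\rho_v,\eps_v)
 =\{x\in\C_v:\ |x|_v=\rho_v,\ |x+a|_v\ge\eps_v\},
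\end{equation}
where $\eps_v\le\rho_v$ belong to $|K^\times|_v$ and both equal $1$
for almost all $v$.

Let $G_{E_v}(x,z)\ge0$ be the Green function of $E_v$ with pole at
$z$. At an archimedean place it is the classical one. At a finite
place, $E_v$ is the complement in $\PP^1(\C_v)$ of two or three
disjoint open discs. If $z$ lies in the disc $D$, let $\phi$ be a
M\"obius map taking $D$ onto the open unit disc and $z$ to $0$. Then
$G_{E_v}(x,z)$ equals $-\log|\phi(x)|_v$ on $D$ and vanishes
elsewhere. Define symmetric $3\times3$ matrices by
\[
 \Gamma_{ij}(E_v)=G_{E_v}(z_i,z_j)\quad(i\ne j),\qquad
 \Gamma_{ii}(E_v)=\lim_{x\to z_i}
 \bigl(G_{E_v}(x,z_i)+\log|t_i(x)|_v\bigr).
\]
Almost all of them vanish, and $\Gamma=\sum_vn_v\Gamma(E_v)$ is the
global Green matrix. We use the following special case of the adelic
Fekete--Szeg\H{o} theorem; see \cite{Cantor} and
\cite[Section 6.3]{Rumely}.

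\begin{proposition}[Cantor--Rumely]\label{prop:FS}
Let $(E_v)$ be admissible, and suppose that $\Gamma$ is negative
definite. For each archimedean $v$, let $U_v$ be a neighborhood of
$E_v$. Then there are infinitely many $\alpha\in\overline K$ whose
conjugates over $K$ lie in $U_v$ for all archimedean $v$ and in $E_v$
for all finite $v$.
\end{proposition}

In the language of \cite{Rumely}, the sets \eqref{eq:Ev} are
RL-domains, and the hypothesis says that the capacity with respect to
$\{z_1,z_2,z_3\}$ exceeds $1$. The proposition yields a test for
sharpness.

\begin{lemma}\label{lem:criterion}
Let $C$ be the conic parametrized by polynomials $g_i\in K[x]$ that
span the polynomials of degree at most $2$, and let $F=x^\tau(x+a)$.
Suppose that $\Phi_v\ge m_v$ for every $v$, with equality on $E_v$,
where almost all $m_v$ vanish, $(E_v)$ is admissible, and $\Gamma$ is
negative definite. Then $\mu(C)=\sum_vn_vm_v$, and $F$ is sharp.
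\end{lemma}

\begin{proof}
Equation \eqref{eq:height} gives $\mu(C)\ge\sum_vn_vm_v$. Given
$\delta>0$, apply Proposition~\ref{prop:FS} with
$U_v=\{\Phi_v<m_v+\delta\}$. The archimedean weights $n_v$ have sum
$1$, so we obtain infinitely many points of height at most
$\sum_vn_vm_v+\delta$.
\end{proof}

We next record the local matrices. Put $\kappa=\frac12\log2$.
Inequalities between matrices are meant entry by entry.

\begin{lemma}\label{lem:green}
If $J\subset\C$ is a closed half of the circle $|x|=\rho$ and
$-a\notin J$, then
\begin{equation}\label{eq:green-arch}
\begin{gathered}
 \Gamma_{11}(J)=\kappa+\log\rho,\qquad
 \Gamma_{22}(J)=\kappa-\log\rho,\qquad
 \Gamma_{12}(J)=\kappa,\\
 \Gamma_{13}(J)\le\kappa+\log(1+\rho/|a|),\qquad
 \Gamma_{23}(J)\le\kappa+\log(1+|a|/\rho),\\
 \Gamma_{33}(J)\le\kappa-\log\rho+2\log(\rho+|a|).
\end{gathered}
\end{equation}
At a finite place, the matrix of $E(\rho,\eps)$ has
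$\Gamma_{11}=\log\rho$, $\Gamma_{22}=-\log\rho$, $\Gamma_{12}=0$, and
\begin{equation}\label{eq:green-finite}
 (\Gamma_{13},\Gamma_{23},\Gamma_{33})=
 \begin{cases}
 (0,\ 0,\ \log\eps),&|a|_v=\rho,\\
 (\log(\rho/|a|_v),\ 0,\ \log\rho),&|a|_v<\rho,\\
 (0,\ \log(|a|_v/\rho),\ \log(|a|_v^2/\rho)),&|a|_v>\rho.
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The logarithmic capacity of $J$ is $\rho/\sqrt2$
\cite[Chapter 5]{Ransford}. If $\nu$ is its equilibrium measure, then
\[
 G_J(x,\infty)=\int\log|x-y|\,d\nu(y)+\kappa-\log\rho.
\]
This gives the statements about $\Gamma_{22}$, $\Gamma_{12}$, and
$\Gamma_{23}$. The substitution $x\mapsto\rho^2/x$ gives those about
$\Gamma_{11}$ and $\Gamma_{13}$. Next,
$\Gamma_{33}(J)=-\log\capa J'$, where $J'$ is the image of $J$ under
$x\mapsto1/(x+a)$. This map multiplies distances between points of $J$
by at least $(\rho+|a|)^{-2}$. Comparing transfinite diameters, we get
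$\capa J'\ge(\rho+|a|)^{-2}\capa J$.

At a finite place, $|\phi(x)|_v$ equals $|x|_v/\rho$ for the pole $0$
and $\rho/|x|_v$ for the pole $\infty$. In the three cases of
\eqref{eq:green-finite}, the point $-a$ lies in a disc of its own, in
the disc of $0$, or in the disc of $\infty$. For this pole,
$|\phi(x)|_v$ is respectively $|x+a|_v/\eps$, $|x+a|_v/\rho$, or
$\rho|x+a|_v/|ax|_v$. The formulas follow.
\end{proof}

The main step is the archimedean inequality. Let
$I=\{x\in\C:|x|=1,\ \re x\ge0\}$.

\begin{proposition}\label{prop:inequality}
Let $a,b\ge4$ be real numbers, and put $r=ab$ and
$\tau=\log a/\log r$. The polynomials \eqref{eq:sections} satisfy
\begin{equation}\label{eq:inequality}
 \max_{0\le i\le3}|s_i(x)|\ge|x|^\tau|x+a|\qquad(x\in\C),
\end{equation}
with equality on $I\cup rI$.
\end{proposition}

\begin{proof}
Write $A=\log a$ and $B=\log b$. We first show that
\begin{equation}\label{eq:middle}
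 \log\frac{ab+1}{a+b}\ge\frac{AB}{A+B}.
\end{equation}
By symmetry we may assume that $D=B-A\ge0$. The left side exceeds
$A-\log(1+e^{-D})$, and the right side equals $A-A^2/(2A+D)$. The
function $y^{-1/2}\log(1+y)$ increases on $(0,1]$, because
$\log(1+y)\le y\le2y/(1+y)$ there. Since $A\ge2\log2>1$, it follows
that
\[
 \log(1+e^{-D})\le e^{-D/2}\log2\le\frac{\log2}{1+D/2}
 \le\frac{A/2}{1+D/(2A)}=\frac{A^2}{2A+D}.
\]
This proves \eqref{eq:middle}.

Let $R=|x|$ and assume $x\ne-a$. If $R\le1$, then $s_0$ gives
\eqref{eq:inequality}. If $R\ge r$, then
$|s_2/s_0|=aR/r\ge a(R/r)^\tau=R^\tau$.

Suppose that $1\le R\le b$. The identity
\begin{equation}\label{eq:blaschke}
 |ax+1|^2=|x+a|^2+(a^2-1)(R^2-1)
\end{equation}
shows that the minimum of $|s_1/s_0|$ on the circle $|x|=R$ occurs at
$x=R$. The function $\psi(u)=\log\bigl((ae^u+1)/(e^u+a)\bigr)$ has
derivative $(a^2-1)/(a^2+1+2a\cosh u)$, so it is concave for $u\ge0$.
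Also $\psi(0)=0$, and $\psi(B)\ge\tau B$ by \eqref{eq:middle}. Hence
$\psi(u)\ge\tau u$ on $[0,B]$, which means that
\begin{equation}\label{eq:half-range}
 \left|\frac{ax+1}{x+a}\right|\ge|x|^\tau\qquad(1\le|x|\le b).
\end{equation}

Suppose finally that $b\le R\le r$. With $x'=r/x$, we have
$1\le|x'|\le a$ and
\begin{equation}\label{eq:inversion}
 \frac{s_3(x)}{s_0(x)}=\frac a{x'}\cdot\frac{bx'+1}{x'+b}.
\end{equation}
Exchanging $a$ and $b$ in \eqref{eq:half-range} replaces $\tau$ by
$1-\tau$. Thus $|s_3/s_0|\ge a|x'|^{-\tau}=R^\tau$, and
\eqref{eq:inequality} is proved.

On $I$, we have $|s_1|=|s_0|$ by \eqref{eq:blaschke}, while
$|s_2|<|s_0|$ and $|s_3|=|a+x/b^2|\le|a+x|$. On $rI$, we have
$|s_2|=|s_3|=a|s_0|$ by \eqref{eq:inversion}, while
$|s_1|=a|x+1/a|\le a|x+a|$. As $r^\tau=a$, equality holds on both half
circles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
Keep the notation $A,B,r,\tau$. We apply Lemma~\ref{lem:criterion}
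over $\Q$, with
\[
\begin{aligned}
 m_\infty&=0,&E_\infty&=I\cup rI,\\
 m_p&=-\log|N|_p-\tau\log|b|_p,\qquad&E_p&=E(|b|_p,|bN|_p).
\end{aligned}
\]
At the real place the coordinates $s_0/N$ and $s_2/N$ do not affect
the maximum, so the required bound and equality are given by
Proposition~\ref{prop:inequality}. At a prime $p$, we have
\begin{equation}\label{eq:padic}
 \max\{|s_0/N|_p,|s_2/N|_p\}
 =\frac{|x+a|_p}{|N|_p}\max\{1,|x/b|_p\}
 \ge\frac{|x+a|_p}{|N|_p}\,|x/b|_p^\tau,
\end{equation}
so $\Phi_p\ge m_p$. Let $x\in E_p$. Then \eqref{eq:padic} is an
equality. Moreover $|x+a|_p\ge|N|_p$: this is part of the definition
of $E_p$ if $p\nmid ab$, and both sides equal $1$ if $p\mid ab$. Since
$s_1=ax+1$ and $s_3=(x/b)(x/b+ab)$ have absolute value at most $1$,
the left side of \eqref{eq:padic} is the maximum of all six
coordinates. Hence $\Phi_p=m_p$ on $E_p$.

Enlarging a set can only decrease its Green functions. We may
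therefore bound $\Gamma_{22}(E_\infty)$ and $\Gamma_{23}(E_\infty)$ by
applying \eqref{eq:green-arch} to $rI$, and the other entries by
applying it to $I$. Note that $\log(1+1/a)$ and $\log(1+1/b)$ are less
than $\kappa$. The primes dividing $N$, $a$, and $b$ fall under the
three cases of \eqref{eq:green-finite}, in this order, and the other
primes contribute nothing. Adding the local matrices gives
\begin{equation}\label{eq:matrix}
 \Gamma\le
 \begin{pmatrix}
 \kappa-B&\kappa&A+2\kappa\\
 \kappa&\kappa-A&B+2\kappa\\
 A+2\kappa&B+2\kappa&2A+B+4\kappa-\log N
 \end{pmatrix}.
\end{equation}
Let $c$ be the column vector with $c_1=c_2=(A+B)/(2\kappa)$ and
$c_3=1$. Since $A,B\ge4\kappa$, we obtain
$(\Gamma c)_1\le2\kappa-B<0$ and $(\Gamma c)_2\le2\kappa-A<0$. Since
$1/\kappa<3$, we also obtain
\[
 (\Gamma c)_3\le\frac{3(A+B)^2}{4\kappa}+2(A+B)-\log N
 \le\frac{(A+B)^2}{\kappa}-\log N<0.
\]
The off-diagonal entries of $\Gamma$ are nonnegative. The inequality
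$2u_iu_j\le u_i^2c_j/c_i+u_j^2c_i/c_j$ then gives
$u^{\mathsf T}\Gamma u\le\sum_iu_i^2(\Gamma c)_i/c_i$ for $u\in\R^3$.
So $\Gamma$ is negative definite, and Lemma~\ref{lem:criterion} yields
\[
 \mu(C_{a,b,N})=\sum_pm_p=\log N+\tau B.
\]
This is \eqref{eq:main}.

For the last assertion we use the strong six exponentials theorem
\cite{Roy}; see also \cite[Chapter 11]{Waldschmidt}. It states that if
$x_1,x_2$ are linearly independent over $\Qb$, and so are
$y_1,y_2,y_3$, then one of the six products $x_iy_j$ lies outside
$\tL$. The number $\theta=A/B$ is irrational, hence transcendental by
the Gelfond--Schneider theorem. Put
\[
 \xi_m=\frac{mAB}{mA+B},\qquad y_m=\frac{B}{m\theta+1}\qquad(m\ge0).
\]
Then $y_0=B$ and $\theta y_0=A$, while $y_m=B-\xi_m$ and
$\theta y_m=\xi_m/m$ for $m\ge1$. By \eqref{eq:main}, the essential
minimum of $C_{a^m,b,N}$ lies in $\tL$ if and only if $\xi_m$ does.
Suppose that this happens for two distinct integers $m,m'\ge1$. Then
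all products of $1,\theta$ with $y_0,y_m,y_{m'}$ lie in $\tL$. Both
families are linearly independent over $\Qb$, because $\theta$ is
transcendental. This contradicts the theorem.
\end{proof}

\section{Sharp auxiliary functions on arbitrary curves}\label{sec:sharp}

We first extend the construction of Section~\ref{sec:conics} to
arbitrary logarithms. We then show, by examining where a sharp
auxiliary function gives equality, that no other values can occur.

For a finite set $\cA\subset K[x]$, write
$\|\cA\|_v=\max_{f\in\cA}|f|_v$, a function on $\C_v$. Call $\cA$
\emph{spanning} if its span is the space of polynomials of degree at
most $2$. The next lemma combines local choices of coordinates into
one global choice.

\begin{lemma}\label{lem:isolation}
Let $S$ be a finite set of at least two places of $K$, containing the
archimedean ones. For each $v\in S$, let $\cA_v$ be a spanning set
with $S$-integral coefficients. There are a spanning set $\cA$ and
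constants $\beta_v\in\log|K^\times|_v$ such that
\[
 \|\cA\|_v=e^{\beta_v}\|\cA_v\|_v\quad(v\in S),\qquad
 \|\cA\|_v=\max\{1,|x|_v\}^2\quad(v\notin S).
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem, for each $v\in S$ there is an $S$-unit
$\eta_v$ with $|\eta_v|_v>1$ and $|\eta_v|_u<1$ for all
$u\in S\setminus\{v\}$. Set
\[
 \cA=\{1,x,x^2\}\cup\bigcup_{v\in S}\eta_v^M\cA_v.
\]
At any place $v$, the quotient of $\|\cA_u\|_v$ by
$\max\{1,|x|_v\}^2$ is bounded above and away from zero, since $\cA_u$
is spanning. For large $M$, the block $\eta_v^M\cA_v$ therefore
dominates all the others on the whole of $\C_v$, for each $v\in S$.
Outside $S$, all coefficients are integral and the monomials dominate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(2)}]
Changing the signs of $\lambda_2$ and $\lambda_3$ if necessary, assume
that $\lambda_3>0$. Let
$K=\Q(e^{\lambda_1},e^{\lambda_2},e^{\lambda_3})\subset\R$, let
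$d=[K:\Q]$, and let $v_0$ be the place given by this inclusion. For
integers $j,k,R$, define $a,r,t\in K$ by
\begin{equation}\label{eq:parameters}
 \log a=\lambda_1+j\lambda_3,\qquad
 \log r=R\lambda_3,\qquad
 \log t=dR\lambda_2+k\lambda_3,
\end{equation}
and put $b=r/a$. Choosing first $j$, then a large $R$, and then $k$,
we arrange that
\begin{equation}\label{eq:range}
 a\ge4,\qquad b\ge4,\qquad 2^d<t<2^{-d}r.
\end{equation}
With $\tau=\log a/\log r$, equation \eqref{eq:parameters} gives
\begin{equation}\label{eq:class}
 \frac{\tau\log t}{d}\equiv\frac{\lambda_1\lambda_2}{\lambda_3}
 \pmod{\cL}.
\end{equation}

Choose a finite place $w$ at which $a,b,t$ are units, and let $Q$ be a
power of the prime below $w$. Let $S$ consist of $w$, the archimedean
places, and the places at which one of $a,b,t$ is not a unit. Apply
Lemma~\ref{lem:isolation} to
\[
 \cA_{v_0}=\{s_0,s_1,s_2,s_3\},\qquad
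 \cA_w=\{x+a,\ x(x+a)/t,\ Q\},
\]
and to $\cA_v=\{x+a,\ x(x+a)/t,\ t\}$ for the other $v\in S$. Let $C$
be the conic parametrized by the resulting set $\cA$, and put
$\beta_v=0$ for $v\notin S$.

Take $F=x^\tau(x+a)$. By Proposition~\ref{prop:inequality}, we have
$\Phi_{v_0}\ge m_{v_0}:=\beta_{v_0}$, with equality on
$E_{v_0}=I\cup rI$. For $v\ne v_0$, we have
$\|\cA\|_v\ge e^{\beta_v}|x+a|_v\max\{1,|x/t|_v\}$, and hence
\[
 \Phi_v\ge m_v:=\beta_v-\tau\log|t|_v.
\]
Equality holds on $E_w=E(1,|Q|_w)$ at $w$, and on
$E_v=E(|t|_v,|t|_v)$ at the other finite places. At an archimedean
place $v\ne v_0$, it holds on the half circle
\[
 E_v=\{x\in\C_v:\ |x|_v=|t|_v,\ \re(x/a)\ge0\},
\]
because $|x+a|_v\ge|t|_v$ there. This family is admissible.

The product formula gives $\sum_{v\ne v_0}n_v\log|t|_v=-(\log t)/d$.
By Lemma~\ref{lem:green} and \eqref{eq:range},
\[
 \Gamma_{11}\le\kappa-\frac{\log t}{d}<-\kappa,\qquad
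 \Gamma_{22}\le\kappa-\frac{\log(r/t)}{d}<-\kappa,\qquad
 0\le\Gamma_{12}\le\kappa.
\]
Thus the upper left $2\times2$ block of $\Gamma$ is negative definite.
As $Q$ grows, $\Gamma_{33}$ tends to $-\infty$ and the other entries
stay fixed. So $\Gamma$ is negative definite for large $Q$. By
Lemma~\ref{lem:criterion}, the function $F$ is then sharp and
\begin{equation}\label{eq:general-value}
 \mu(C)=\sum_{v\in S}n_v\beta_v+\frac{\tau\log t}{d}.
\end{equation}
The result follows from \eqref{eq:class}.
\end{proof}

We turn to part (1). Let $F$ be a sharp auxiliary function on a curve
$C$ over $K$, with constants $m_v$. Each $m_v$ is the infimum of
$\Phi_v$, since otherwise \eqref{eq:height} would give a lower bound
larger than $\mu(C)$. We discard the coordinates that vanish
identically and replace $C$ by its normalization.

Multiplying $F$ by a real power of an element of $K^\times$ does not
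change $\sum_vn_vm_v$. Up to such factors, write
\begin{equation}\label{eq:decomposition}
 F=F_0F_1^{\tau_1}\cdots F_k^{\tau_k},
\end{equation}
where $F_1,\ldots,F_k$ and some positive integer power $F_0^q$ lie in
$K(C)^\times$, and where $k$ is as small as possible. Then
$1,\tau_1,\ldots,\tau_k$ are linearly independent over $\Q$, and
$F_1,\ldots,F_k$ are multiplicatively independent modulo constants.
Indeed, a relation of either kind would remove one factor.

Let $Z$ be the set of zeros and poles of the $g_i$ and the $F_j$. On
$C(\C_v)\setminus Z$, define
\[
 Y_v=\bigl(\log\max_i|g_i|_v-\log|F_0|_v,\
 \log|F_1|_v,\ldots,\log|F_k|_v\bigr)\in\R^{k+1}.
\]
Then $\Phi_v=\ell(Y_v)$, where
$\ell(y_0,\ldots,y_k)=y_0-\sum_{j\ge1}\tau_jy_j$. We shall use
repeatedly that $\ell$ vanishes at no nonzero rational vector. Fix a
norm $\|\cdot\|$ on $\R^{k+1}$.

\begin{lemma}\label{lem:finite}
There are a constant $\Lambda$ and, for each finite place $v$, a
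vector $\omega_v\in\cL^{k+1}$, zero for almost all $v$, such that
$m_v=\ell(\omega_v)$ and
\[
 \|Y_v-\omega_v\|\le\Lambda(\Phi_v-m_v).
\]
\end{lemma}

\begin{proof}
Let $v$ lie above $p$. The functions $g_i,F_0^q,F_1,\ldots,F_k$ map
$C\setminus Z$ to a curve in a torus. The closure of the image of this
curve under coordinatewise $\log|\cdot|_v$ is $\log p$ times a finite
union of rational polyhedra, and for almost all $v$ it is the support
of one fixed rational fan. This is due to Bieri and Groves \cite{BG};
see \cite[Theorem 2.2.5 and Remark 2.3.2]{EKL}. Now $Y_v$ is obtained
from these logarithms by a fixed rational piecewise linear map. Hence
the closure $T_v$ of its set of values has the same description.

Write each polyhedron of $T_v$ as the convex hull of finitely many
points of $(\Q\log p)^{k+1}$ plus a cone generated by finitely many
nonzero rational vectors. Since $\ell$ is bounded below on $T_v$, it is
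nonnegative, and therefore positive, on each of these generators. It
also takes distinct values at distinct points of $(\Q\log p)^{k+1}$.
Among the finitely many points chosen, there is thus a unique one,
$\omega_v$, at which $\ell$ is least. By the triangle inequality,
there is a constant $\Lambda_v$ with
$\|y-\omega_v\|\le\Lambda_v(\ell(y)-\ell(\omega_v))$ for all
$y\in T_v$. When $T_v$ is the support of the fixed fan, we have
$\omega_v=0$ and can take $\Lambda_v$ independent of $v$.
\end{proof}

At an archimedean place, the minimum may be reached at more than one
value of $Y_v$. By a \emph{contact arc} at such a place we mean a
connected real analytic arc in $C(\C_v)\setminus Z$ with the following
properties: $\Phi_v=m_v$ on the arc; $Y_v$ is constant on it, with
value in $\cL^{k+1}$; and there are two nonproportional coordinates
$g_i,g_j$ that have maximal modulus at all of its points.

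\begin{lemma}\label{lem:arcs}
Suppose that $k\ge1$ and that $v$ is archimedean. Then
$\{\Phi_v=m_v\}$ is the union of finitely many contact arcs and a
countable set.
\end{lemma}

\begin{proof}
Let $W\subset C(\C)\setminus Z$ be the set where the maximal modulus
is attained by two nonproportional coordinates. Near a point outside
$W$, the function $\Phi_v$ agrees with some $\log|g_i|-\log|F|$. The
latter is harmonic on the connected surface $C(\C)\setminus Z$. It is
not constant, since it has a logarithmic singularity with irrational
coefficient at a zero of $F_1$. It therefore has no local minimum, and
$\{\Phi_v=m_v\}\subset W$.

The set $W$ has dimension at most one and is semialgebraic over the
real algebraic numbers. Decompose it, over that field, into finitely
many points and connected analytic semialgebraic arcs on which all the
differences $|g_i|-|g_j|$ have constant sign
\cite[Chapters 2 and 9]{BCR}. On such an arc $J$, the function $\Phi_v$
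is analytic. So it equals $m_v$ either on a countable set or
identically.

Suppose that $\Phi_v=m_v$ on $J$. Write $Y_v=(y_0,\ldots,y_k)$ and
$u_j=\exp(2qy_j)$. On $J$, the $u_j$ are rational functions of the real
coordinates. They extend to meromorphic functions on the compact
Riemann surface attached to the complexified Zariski closure of $J$.
The relation
\[
 \frac{du_0}{u_0}=\sum_{j=1}^k\tau_j\frac{du_j}{u_j}
\]
holds along $J$, hence on this whole surface. Taking residues shows
that $\ell$ vanishes at the vector of orders of $u_0,\ldots,u_k$ at
any point. All these orders are therefore zero, and the $u_j$ are
constant. The constants are algebraic, because $J$ contains points
with algebraic coordinates. Thus $J$ is a contact arc.
\end{proof}

Choose distinct points $P_1,P_2,\ldots$ of $C(\overline K)\setminus Z$
with $h(P_s)\to\mu(C)$. By \eqref{eq:height} and sharpness,
\begin{equation}\label{eq:slack}
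 \sum_vn_v\av{\Phi_v-m_v}_{P_s}\longrightarrow0,
\end{equation}
and every term of this sum is nonnegative. The countable set in
Lemma~\ref{lem:arcs} is invisible to these points.

\begin{lemma}\label{lem:limit}
Suppose that $k\ge1$ and that $v$ is archimedean. Then there is a
contact arc at $v$. If $Y_v$ takes the same value $\omega_v$ on all
contact arcs at $v$, then $\av{\|Y_v-\omega_v\|}_{P_s}\to0$.
\end{lemma}

\begin{proof}
Let $\nu$ be any weak limit on $C(\C)$ of the uniform probability
measures on the conjugates of the $P_s$. We show that $\nu$ has no
atoms, by the discriminant argument used in \cite{Bilu}. Choose a
nonconstant quotient $g=g_i/g_j$. The numbers $\alpha_s=g(P_s)$ have
bounded height, so their degrees tend to infinity by Northcott's
theorem. For a place $u$, put
\[
 \delta_u(\alpha,\alpha')=
 \frac{|\alpha-\alpha'|_u}
 {\max\{1,|\alpha|_u\}\max\{1,|\alpha'|_u\}}.
\]
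Let $e_u$ be the mean of $-\log\delta_u$ over ordered pairs of
distinct conjugates of $\alpha_s$ over $K$. The product formula gives
$\sum_un_ue_u=2h(\alpha_s)$. As $\delta_u\le1$ at finite places and
$\delta_u\le2$ at archimedean ones, $e_v$ is bounded independently of
$s$. Truncating $-\log\delta_v$ from above and passing to the limit
shows that $g_*\nu$ has finite energy for this kernel. So $g_*\nu$ has
no atoms, and neither has $\nu$.

Near a point $z\in Z$ with local parameter $t$, we have
$Y_v=-\sigma_z\log|t|+O(1)$ for a rational vector $\sigma_z$. If
$\sigma_z=0$, then $Y_v$ extends continuously to $z$. Otherwise
$\ell(\sigma_z)>0$, because $\Phi_v$ is bounded below. In particular,
$\min\{1,\Phi_v-m_v\}$ extends continuously to $C(\C)$, and its
$\nu$-integral vanishes by \eqref{eq:slack}. By
Lemma~\ref{lem:arcs}, the measure $\nu$ is carried by finitely many
contact arcs. In particular there is at least one.

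The same local description shows that, for large $\Lambda'$, the
function
\[
 \chi=\max\bigl\{0,\ \|Y_v-\omega_v\|-\Lambda'(\Phi_v-m_v)\bigr\}
\]
extends continuously to $C(\C)$. Under the hypothesis of the lemma it
vanishes on the contact arcs, so $\int\chi\,d\nu=0$ for every weak
limit $\nu$. Hence $\av{\chi}_{P_s}\to0$, and the claim follows from
\eqref{eq:slack}.
\end{proof}

The last ingredient limits the number of functions that can have
constant modulus on two arcs.

\begin{lemma}\label{lem:reflection}
Let $H_1,\ldots,H_m$ be rational functions on $C$ over $\C$ that are
multiplicatively independent modulo constants. Suppose that
$(|H_1|,\ldots,|H_m|)$ is constant on each of two arcs, with different
values $(\rho_j)$ and $(\rho_j')$. Then $m=1$.
\end{lemma}

\begin{proof}
Let $V\subset(\C^\times)^m$ be the Zariski closure of the image of
$(H_1,\ldots,H_m)$. It is an irreducible curve. The involution
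$(x_j)\mapsto(\rho_j^2/\overline{x_j})$ takes $V$ to an irreducible
algebraic curve and fixes infinitely many points of $V$, so it
preserves $V$. The same holds for $(\rho_j')$. Hence $V$ is stable
under multiplication by the point $\bigl((\rho_j/\rho_j')^2\bigr)$,
which has infinite order. It follows that $V$ is a coset of a
one-dimensional algebraic subgroup. If $m\ge2$, some nontrivial
monomial in the $H_j$ is then constant, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(1)}]
Suppose first that $k=0$. At finite places $m_v\in\cL$ by
Lemma~\ref{lem:finite}. At an archimedean place, $\exp(2q\Phi_v)$ is
semialgebraic over the real algebraic numbers, so its infimum is
algebraic by the Tarski--Seidenberg theorem. Thus $\mu(C)\in\cL$.

Suppose next that $k\ge1$ and that, at each archimedean place, $Y_v$
takes a single value $\omega_v$ on the contact arcs. By
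Lemmas~\ref{lem:finite} and~\ref{lem:limit} and by \eqref{eq:slack},
\[
 \sum_vn_v\av{Y_v}_{P_s}\longrightarrow
 \omega:=\sum_vn_v\omega_v\in\cL^{k+1}.
\]
The product formula for $F_1,\ldots,F_k$ shows that the last $k$
coordinates of $\omega$ vanish. Hence $\mu(C)=\ell(\omega)\in\cL$.

In the remaining case, there are two contact arcs $J,J'$ at one
archimedean place $v$ on which $Y_v$ takes distinct values
$y,y'\in\cL^{k+1}$. Since $\ell(y)=\ell(y')$, these vectors differ in
their last $k$ coordinates. Lemma~\ref{lem:reflection}, applied to
$F_1,\ldots,F_k$, gives $k=1$. Therefore
\begin{equation}\label{eq:tau}
 \tau_1=\frac{y_0-y_0'}{y_1-y_1'}.
\end{equation}
By Lemmas~\ref{lem:finite} and~\ref{lem:limit}, the constant $m_u$
lies in $\cL+\tau_1\cL$ for every place $u$. So does $\mu(C)$, which
proves \eqref{eq:shape}.

It remains to show that this last case forces $n\ge3$ and
$\deg C\ge2$. We claim that no coordinate has maximal modulus on both
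$J$ and $J'$. If $g_i$ did, then $H=g_i^q/F_0^q$ would have constant
moduli $e^{qy_0}$ and $e^{qy_0'}$ on the two arcs. By
Lemma~\ref{lem:reflection}, the functions $H$ and $F_1$ would be
multiplicatively dependent modulo constants. Then \eqref{eq:tau} would
make $\tau_1$ rational. This proves the claim. Each arc has at least
two coordinates of maximal modulus, so $n\ge3$.

Finally, suppose that $C$ is a line. Let $g_i,g_j$ be nonproportional
coordinates of maximal modulus on $J$. Then $x=g_i/g_j$ is a coordinate
on $C$, and $J$ lies on the circle $|x|=1$. All quotients $g_l/g_j$
are polynomials in $x$ of degree at most one. Since $\Phi_v$ is bounded
below, the formal product $F/g_j$ has nonnegative order at every
$x\in\C$. Its modulus is constant on $J$, so by Schwarz reflection its
orders at $x$ and $1/\bar x$ are opposite. Its order is therefore zero
at every $x\ne0,\infty$. As $\tau_1$ is irrational, the same is true
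of $F_1$. Hence the divisor of $F_1$ is supported exactly at the two
points where $C$ meets the $i$th and $j$th coordinate hyperplanes.
The same argument applies to $J'$. It follows that some coordinate of
maximal modulus on $J'$ has the form $\gamma g_i$ with $\gamma$
constant. Both $g_i$ and $\gamma g_i$ have maximal modulus somewhere,
so $|\gamma|_v=1$. Then $g_i$ has maximal modulus on both arcs, which
contradicts the claim.
\end{proof}

\section{Explicit examples}\label{sec:examples}

\subsection{Conics over \texorpdfstring{$\Q$}{Q}}

Two members of the family in Theorem~\ref{thm:conic} are enough to
answer Question~\ref{q:main}.

\begin{example}\label{ex:rational}
Let $N=3^{38}$, so that $\log N>41>3(\log40)^2$. Then
\[
\begin{aligned}
 \mu(C_{4,5,N})&=38\log3+\frac{\log4\,\log5}{\log20}
 =38\log3+0.7447\ldots,\\
 \mu(C_{8,5,N})&=38\log3+\frac{\log8\,\log5}{\log40}
 =38\log3+0.9072\ldots.
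\end{aligned}
\]
The two fractions are the numbers $\xi_2$ and $\xi_3$ from the end of
the proof of Theorem~\ref{thm:conic}, formed with $A=\log2$ and
$B=\log5$. That argument uses only the transcendence of $A/B$ and the
fact that $A,B\in\cL$. Hence at least one of these two essential
minima lies outside $\tL$.
\end{example}

The construction of Section~\ref{sec:sharp} also reaches quotients
that are not of the form \eqref{eq:main}.

\begin{example}
Take $\lambda_1=\lambda_2=\log2$ and $\lambda_3=\log3$. The values
$j=1$, $R=3$, $k=0$ in \eqref{eq:parameters} give $a=6$, $r=27$, and
$t=8$, which satisfy \eqref{eq:range} with $d=1$. By
\eqref{eq:general-value}, there is a conic $C$ over $\Q$ such that
$e^{\mu(C)}$ is a rational multiple of $2^{\log2/\log3}$. For this
conic, Question~\ref{q:main}(1) is a case of the four exponentials
problem.
\end{example}

\subsection{Conics in \texorpdfstring{$\PP^3$}{P3}}

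Over $\Q(i)$, the two coordinates involving $N$ can be replaced by a
multiplier of complex modulus one.

\begin{example}
Let $(a,b)$ be $(4,5)$ or $(8,5)$, and put
$\gamma=\bigl((4+i)/(4-i)\bigr)^{30}$. Let $C'_{a,b}\subset\PP^3$ be
the conic parametrized by $(\gamma s_0:s_1:\gamma s_2:s_3)$. We claim
that $x^\tau(x+a)$ is sharp and that
\begin{equation}\label{eq:P3}
 \mu(C'_{a,b})=15\log17+\frac{\log a\,\log b}{\log ab}.
\end{equation}

At the places not above $17$ we have $|\gamma|_v=1$. There we use the
constants $m_v$ and the sets $E_v$ from the proof of
Theorem~\ref{thm:conic}, with $N=1$. Each of the two places above $17$
has weight $1/2$. At the place dividing $4-i$, we have
$|\gamma|_v=17^{30}$, and the argument of \eqref{eq:padic} applies with
$\gamma$ in place of $1/N$. It gives $m_v=30\log17$ and
$E_v=E(1,17^{-30})$. At the place dividing $4+i$, all coefficients are
integral. Since $17\nmid ab(a^2b^2-1)$, the binary quadratic forms
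attached to $s_1$ and $s_3$ have no common zero modulo $17$. The
maximum of the coordinates is therefore $\max\{1,|x|_v\}^2$, and we
take $m_v=0$ and $E_v=E(1,1)$.

The global Green matrix satisfies \eqref{eq:matrix} with $15\log17$ in
place of $\log N$. As $15\log17>42>3(\log ab)^2$, it is negative
definite, and Lemma~\ref{lem:criterion} gives \eqref{eq:P3}.
\end{example}

As in Example~\ref{ex:rational}, at least one of these two conics has
its essential minimum outside $\tL$. By Theorem~\ref{thm:sharp}(1),
degree $2$ and ambient dimension $3$ are both the least possible for
such a curve with a sharp auxiliary function.

\end{document}
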